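# Ground state of GaMnAs bilayers to all orders in the hole-mediated exchange: stability and breakdown of the parallel order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic order of Ga₁₋ₓMnₓAs layers coupled by a spin-polarized hole gas is studied at zero temperature, with no expansion in the *sp-d* interaction and no cutoff. We show that the exact energy of an arbitrary magnetization texture is bounded from below by an explicit Heisenberg energy. Let $\Delta$ be the spin splitting and $p_c=m_t^*\Delta/2\pi\hbar^2$. For sheet densities up to $p_c/2$, the state with ferromagnetic layers and parallel magnetizations is then the unique ground state, for any number of layers and any tunneling between them. An explicit criterion extends this to wells containing nonmagnetic spacers. The density range is optimal within a factor of two: above $p_c$ two coupled thin layers lower their energy by canting or by a noncoplanar modulation, whose energy is found in closed form.

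## I. Introduction

In the diluted magnetic semiconductor (DMS) Ga₁₋ₓMnₓAs, the Mn ions supply both localized spins and the holes that couple them [1]. When the material is grown in thin layers, the same holes fix the order inside each layer and the relative orientation of different layers. Boselli, da Cunha Lima and Ghazali [2] studied a bilayer by Monte Carlo simulation, using a second-order exchange of finite range computed for a polarized gas. They obtained ferromagnetic or partly ordered layers with parallel magnetizations.

The spin splitting in these structures is comparable to the Fermi energy, so the exchange is not a small perturbation. Later work treated it to all orders for restricted families of configurations. Comparisons of parallel and antiparallel layers showed that the interlayer coupling can have either sign [3,4]. Spin waves [5], gradient expansions [6] and spirals [7] were used to test the local stability of the ferromagnet. A single parabolic sheet has a positive stiffness only if the gas is fully polarized. For partial polarization, Solenov, Mozyrsky and Martin [8] found a noncoplanar state of lower energy, by distorting a spiral and evaluating the resulting integral numerically.

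Such comparisons cannot establish that the ferromagnet is the ground state, since they leave out most configurations. The proofs known to us concern other limits, such as a single carrier [9] or strongly coupled lattice models [10].

In this work we compare the parallel state with all textures, at finite density and finite exchange. As in the electronic-structure calculation of Ref. [2], we take one parabolic hole band, isotropic exchange, and classical moments spread uniformly over the DMS layers. The relevant sheet density is

$$p_c=\frac{m_t^*\Delta}{2\pi\hbar^2},\tag{1}$$

where $m_t^*$ is the in-plane mass and $\Delta$ the spin splitting.

The paper is arranged as follows. Section II derives a Heisenberg lower bound for the exact energy. Section III applies it to multilayers, Sec. IV treats densities above $p_c$, and Sec. V discusses the scope of the results. We prove three statements.

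**(A)** In any multilayer with uniform splitting, suppose that the two lowest majority subbands of the ferromagnet together hold a density of at most $p_c/2$. Then the uniform ferromagnet is the only ground state, up to a global rotation.

**(B)** The same holds with nonmagnetic spacers when $\Delta$ is replaced by an effective splitting $\Delta_*$ satisfying Eq. (19).

**(C)** For one sheet, or two equal tunnel-coupled sheets, the ferromagnet is not even a local minimum at total density $p>p_c$. For two sheets we exclude the single density at which the fourth spin subband begins to fill.

## II. Indirect exchange to all orders: a Heisenberg lower bound

We set $\hbar^2/2m_t^*=1$, so that $p_c=\Delta/4\pi$, and write $u_+=\max(u,0)$. Let $\mathbf n(\boldsymbol\rho,z)$ be the hole spin direction favored by the local Mn moments. The Hamiltonian is

$$H=-\nabla_\rho^2+H_z+\Delta(z)\,Q,\qquad U=\mathbf n\cdot\boldsymbol\sigma,\quad P=\frac{1+U}{2},\quad Q=\frac{1-U}{2}.\tag{2}$$

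Here $\Delta(z)=\frac52x|N_0\beta|$ in a DMS layer, $N_0\beta$ being the *sp-d* constant, and $\Delta(z)=0$ elsewhere. The operator $H_z$ describes the transverse motion of a majority hole, including the confining, Hartree and magnetic potentials.

We use only that $H_z$ is real and spin independent, with discrete levels $e_1<e_2\le\dots$ and real envelopes $\varphi_\alpha$, where $\varphi_1>0$. The measure $dz$ may be replaced by any other, for instance by a sum over tunnel-coupled sheets. The subband Fermi energies are $w_\alpha=\mu-e_\alpha$, with $w_1>0$.

A texture is any measurable unit vector field that is periodic in $\boldsymbol\rho$, with an arbitrarily large cell. The symbol Tr denotes the trace per unit area, obtained by integrating over the Bloch vector, and $\|A\|^2=\mathrm{Tr}\,A^\dagger A$. The grand potential and the energy at fixed density are

$$\Omega[\mathbf n;\mu]=\min_{0\le\gamma\le1}\mathrm{Tr}\,(H-\mu)\gamma,\qquad E[\mathbf n]=\max_{\mu'}\{\Omega[\mathbf n;\mu']+\mu'p\}.\tag{3}$$

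The subscript $F$ refers to constant $\mathbf n$. If $\mu$ is the Fermi level of that state, Eq. (3) gives $E-E_F\ge\Omega-\Omega_F$. It is therefore enough to bound $\Omega$.

Take first a uniform splitting with $w_1<\Delta$. Write

$$K=-\nabla_\rho^2+H_z-\mu=b-a,$$

where $b$ and $a$ are the positive and negative parts of $K$, and put $c=\Delta-a>0$. The ferromagnet is fully polarized, so $\mathrm{Tr}\,a=-2\Omega_F$, the factor 2 coming from spin.

Let $\gamma_+$ and $\gamma_-$ project on the negative spectra of $K+\Delta Q$ and $K+\Delta P$. These operators describe the textures $\mathbf n$ and $-\mathbf n$, which have the same $\Omega$ by time reversal. At each Bloch vector $\gamma_\pm$ and $a$ have finite rank, and the sums below converge absolutely.

From $\gamma_+^2=\gamma_+$ and

$$P-\gamma_+=P(1-\gamma_+)P-Q\gamma_+Q-P\gamma_+Q-Q\gamma_+P$$

we obtain the identity

$$\begin{aligned}\mathrm{Tr}(K+\Delta Q)\gamma_++\mathrm{Tr}\,aP={}&\|b^{1/2}\gamma_+\|^2+\|a^{1/2}P(1-\gamma_+)\|^2+\|c^{1/2}Q\gamma_+\|^2\\&-\mathrm{Tr}\,a(P\gamma_+Q+Q\gamma_+P).\end{aligned}\tag{4}$$

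The same identity holds for $\gamma_-$ with $P$ and $Q$ interchanged. To add the two, define

$$G=P\gamma_+P-Q\gamma_-Q,\qquad X=Q\gamma_-P-P\gamma_+Q,\qquad Y=-X^\dagger.\tag{5}$$

Split each norm by inserting $P+Q$ on the right, and recombine the pieces with $\|AP\|^2+\|BQ\|^2=\|AP-BQ\|^2$. Note that $\gamma_+P-\gamma_-Q=G+Y$. After discarding the nonnegative pieces that come from $b^{1/2}\gamma_+Q$, $b^{1/2}\gamma_-P$, $c^{1/2}Q\gamma_+Q$ and $c^{1/2}P\gamma_-P$, we have

$$\begin{aligned}2(\Omega-\Omega_F)\ge{}&\|b^{1/2}(G+Y)\|^2+\|a^{1/2}(U-G)\|^2+\|a^{1/2}X\|^2\\&+\|c^{1/2}Y\|^2-\mathrm{Tr}\,a(X+Y)U.\end{aligned}\tag{6}$$

We now use the orbital eigenstates $i=(\alpha,\mathbf k)$ of $K$. Matrix elements such as $U_{ij}$ are $2\times2$ spin matrices, for which we write $\langle A,B\rangle=\mathrm{Re\,tr}\,A^\dagger B$ and $|A|^2=\langle A,A\rangle$. Sums over $ij$ are per unit area.

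Taking adjoints turns $(U,G,X,Y)_{ji}$ into $(U,G,-Y,-X)_{ij}$. Adding Eq. (6) to its copy with $i$ and $j$ interchanged therefore gives $4(\Omega-\Omega_F)\ge\sum_{ij}\Phi_{ij}$, with

$$\begin{aligned}\Phi_{ij}={}&b_i|G+Y|^2+b_j|G-X|^2+(a_i+a_j)|U-G|^2\\&+(\Delta+\delta)|X|^2+(\Delta-\delta)|Y|^2-\delta\langle U,X+Y\rangle .\end{aligned}\tag{7}$$

Here $\delta=a_i-a_j$, and all matrices carry the indices $ij$.

The unknown Fermi sea enters only through $G_{ij}$, $X_{ij}$ and $Y_{ij}$. Minimizing over them for each pair gives $\Phi_{ij}\ge\kappa_{ij}|U_{ij}|^2$, and there are three cases.

If both states are empty, $\kappa=0$. If both are occupied, completing the squares in $X$ and $Y$ gives

$$\kappa=-\frac{\Delta\,\delta^2}{2(\Delta^2-\delta^2)}.\tag{8}$$

If one state lies a distance $a$ below the Fermi level and the other a distance $b$ above it, put $s=ab/(a+b)$. Since $b|G-X|^2+a|U-G|^2\ge s|U-X|^2$, we find

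$$\begin{aligned}\kappa&=s-\frac{(s+a/2)^2}{\Delta+a+s}-\frac{a^2}{4(\Delta-a)}\\&=\frac{s\,(\Delta+a/2)^2}{(\Delta+a)(\Delta+a+s)}-\frac{\Delta\,a^2}{2(\Delta^2-a^2)}.\end{aligned}\tag{9}$$

Finally $|U_{ij}|^2=2|\langle i|\mathbf n|j\rangle|^2$, so that

$$\Omega[\mathbf n]-\Omega_F\ \ge\ \frac12\sum_{ij}\kappa_{ij}\,|\langle i|\mathbf n|j\rangle|^2 .\tag{10}$$

The left side contains multi-spin interactions of every order. The right side is bilinear in $\mathbf n$, and the inequality holds for textures of any amplitude and roughness.

For $\Delta\to\infty$, Eq. (10) is the Berezin–Li–Yau inequality [11] with a remainder. The harmonic mean in that remainder also appears in bounds of Nussbaum–Szkoła type for quantum hypothesis testing [12]. At finite $\Delta$ there are in addition negative terms, which represent superexchange. We must show that the positive terms outweigh them.

## III. Subband structure and ferromagnetic order in magnetic multilayers

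We take $\Delta=1$ as the unit of energy. The hypothesis of (A) reads

$$w_1+(w_2)_+\le\tfrac12,\tag{11}$$

with the second term absent for a single sheet.

The first step is to bound $\kappa$ by a kernel that can be integrated over the plane. For a function $f$, define

$$D_f(u,v)=\frac{f(u)+f(v)}2-\int_0^1f(u_\tau)\,d\tau,\qquad u_\tau=\tau u+(1-\tau)v.\tag{12}$$

A difference of this form also occurs in the stiffness formula of Ref. [7]. When $f$ is smooth between $u$ and $v$,

$$D_f(u,v)=\frac{(u-v)^2}{2}\int_0^1\tau(1-\tau)f''(u_\tau)\,d\tau.\tag{13}$$

We claim that

$$\kappa_{ij}\ge D_f(-K_i,-K_j),\qquad f(u)=\tfrac95u_+-3u_+^2-\tfrac{20}9u_+^4 .\tag{14}$$

For two empty states both sides vanish.

For two occupied states, Eq. (13) gives $D_u=0$, $D_{u^2}=\delta^2/6$ and $D_{u^4}\ge3\delta^4/10$. Since $|\delta|\le\frac12$,

$$D_f\le-\frac{\delta^2}2-\frac23\delta^4\le-\frac{\delta^2}{2(1-\delta^2)}=\kappa .$$

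For one occupied and one empty state, direct integration gives

$$D_f(a,-b)=s\left(\tfrac9{10}-a-\tfrac49a^3\right)-\tfrac12a^2-\tfrac23a^4 .$$

The terms without $s$ are compared with Eq. (9) as in the previous case. For the others, because $s\le a$, it suffices to note that

$$\left(1+\tfrac a2\right)^2-\left(\tfrac9{10}-a\right)(1+a)(1+2a)=\tfrac1{20}\left(2-14a+29a^2\right)+2a^3>0,$$

the quadratic having negative discriminant. This proves Eq. (14).

Next take $i=(\alpha,\mathbf k+\mathbf q)$ and $j=(\beta,\mathbf k)$. The matrix element

$$\langle i|\mathbf n|j\rangle\equiv\mathbf n_{\alpha\beta}(\mathbf q)$$

is a Fourier coefficient of $\int\varphi_\alpha\varphi_\beta\,\mathbf n\,dz$ and does not depend on $\mathbf k$. With $w_\tau=\tau w_\alpha+(1-\tau)w_\beta$,

$$-\tau K_i-(1-\tau)K_j=w_\tau-\tau(1-\tau)q^2-|\mathbf k+\tau\mathbf q|^2 .$$

Moreover $\int f(w-k^2)\,d^2k/(2\pi)^2=\psi(w)/4\pi$, where $\psi(w)=\int_0^wf$. Equations (10) and (14) thus give

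$$\Omega[\mathbf n]-\Omega_F\ \ge\ \frac1{8\pi}\sum_{\alpha,\beta,\mathbf q}J_{\alpha\beta}(q)\,|\mathbf n_{\alpha\beta}(\mathbf q)|^2,\tag{15}$$

$$J_{\alpha\beta}(q)=D_\psi(w_\alpha,w_\beta)+\int_0^1\left[\psi(w_\tau)-\psi\big(w_\tau-\tau(1-\tau)q^2\big)\right]d\tau .\tag{16}$$

The first term of $J$ acts on variations along the growth direction and contains the interlayer interaction. The second acts on variations within the plane. We show that both are nonnegative.

For $0<u\le\frac12$ we have $f(u)/u\ge\frac95-\frac32-\frac5{18}=\frac1{45}$. Hence $\psi$ vanishes for $w\le0$ and increases strictly on $[0,\frac12]$. The second term of Eq. (16) is therefore nonnegative. It is positive if $q\ne0$ and one of the two subbands is occupied.

The first term vanishes if $w_\alpha=w_\beta$ or if both subbands are empty. Otherwise call the two Fermi energies $u>v$.

If $v\ge0$, put $\bar u=(u+v)/2$ and $r=(u-v)/2$. Equation (11) implies $r\le\bar u\le\frac14$, and Eq. (13) gives

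$$D_\psi(u,v)=\frac{(u-v)^2}{12}\left[\frac95-6\bar u-\frac{80}9\Big(\bar u^3+\frac35\bar ur^2\Big)\right]\ge\frac{7\,(u-v)^2}{1080}.\tag{17}$$

If $v<0<u$, then

$$D_\psi(u,v)=\frac{\psi(u)}2-\frac1{u-v}\int_0^u\psi\ \ge\ D_\psi(u,0)>0.\tag{18}$$

All the couplings are thus nonnegative, and $\Omega\ge\Omega_F$. Furthermore $J_{\alpha1}(q)>0$ unless $\alpha=1$ and $q=0$. Equality therefore requires $\mathbf n\varphi_1$ to be a constant vector times $\varphi_1$, so that $\mathbf n$ is constant. This proves (A). In particular, it applies whenever the total density is at most $p_c/2$.

We now restore the energy unit and allow nonmagnetic regions. Let the first $N$ subbands include all the occupied ones, with $\Gamma=e_{N+1}-\mu>0$. Suppose there is a weight $\omega(z)$, positive in the DMS layers, such that

$$0\le\omega(z)\le\frac{\Gamma\,\Delta(z)}{\Gamma+\Delta(z)},\qquad\int\omega\,\varphi_\alpha\varphi_\beta\,dz=\Delta_*\,\delta_{\alpha\beta}\quad(\alpha,\beta\le N).\tag{19}$$

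Statement (B) is that the ferromagnet is the only ground state if

$$w_1+(w_2)_+\le\Delta_*/2.\tag{20}$$

To prove it, split a wave function as $\Psi=\Psi_N+\Psi'$, where $\Psi_N=\sum_{\alpha\le N}\varphi_\alpha(z)\chi_\alpha(\boldsymbol\rho)$ is its projection on the first $N$ subbands. At each point,

$$\Gamma|\Psi'|^2+\Delta(z)|Q(\Psi_N+\Psi')|^2\ge\frac{\Gamma\Delta(z)}{\Gamma+\Delta(z)}|Q\Psi_N|^2 .$$

Consequently

$$\langle\Psi|H-\mu|\Psi\rangle\ge\sum_{\alpha\le N}\langle\chi_\alpha|-\nabla_\rho^2-w_\alpha|\chi_\alpha\rangle+\int\omega\,|Q\Psi_N|^2 .\tag{21}$$

By Eq. (19), $\varphi_1,\dots,\varphi_N$ are orthonormal for the measure $\omega\,dz/\Delta_*$. Complete them to a real orthonormal basis for that measure, and assign the levels $e_\alpha$ to its members. This defines an auxiliary Hamiltonian $H'$ of the form (2) with *uniform* splitting $\Delta_*$. The right side of Eq. (21) is the expectation of $H'-\mu$ in $\Psi_N$.

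The map $\Psi\mapsto\Psi_N$ does not increase norms, so it carries admissible density matrices into admissible ones. Hence $\Omega[\mathbf n]\ge\Omega'[\mathbf n]$. By (A),

$$\Omega'[\mathbf n]\ge-\frac1{8\pi}\sum_\alpha(w_\alpha)_+^2,$$

with equality only if $\mathbf n$ is constant over all the DMS layers. The majority holes of the true ferromagnet attain this value, which proves (B).

The weight is easy to find in two cases.

- With one occupied subband, take $N=1$ and the largest $\omega$ allowed. Then $\Delta_*=\eta\,\Gamma\Delta/(\Gamma+\Delta)$, where $\eta$ is the probability of finding the hole in the DMS layers. Every given well thus has a range of densities with parallel order, whatever its spacer widths.
- In a symmetric bilayer with two occupied subbands, an even weight needs only $\int\omega(\varphi_1^2-\varphi_2^2)\,dz=0$. If $\varphi_1^2-\varphi_2^2$ takes both signs inside the DMS layers, this is achieved by scaling down the largest weight on the region of one sign.

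Both (A) and (B) survive Hartree self-consistency. Let $H_z$ contain the self-consistent potential of the ferromagnet. For any other state with the same total charge, the Hartree energy exceeds its linearization by the Coulomb energy of the charge difference, which is nonnegative.

## IV. Higher densities: interlayer interaction and noncollinear ordering

Consider two equal sheets with splitting $\Delta=2h$ and tunneling amplitude $t>0$. Then $H_z=-t\tau_x$, where the Pauli matrices $\tau$ act on the layer index. Put $\nu=\mu-h$.

First let each layer be uniformly magnetized, with an angle $\theta$ between the two directions, and write $\xi=\cos(\theta/2)$. We have

$$(t\tau_x+hU)^2=h^2+t^2+ht\,\tau_x(\mathbf n_1+\mathbf n_2)\cdot\boldsymbol\sigma .$$

Time reversal combined with $\tau_z$ reverses the sign of $t\tau_x+hU$. Measured from $h$, the four subband edges are therefore $\pm\lambda_+$ and $\pm\lambda_-$, with $\lambda_\pm^2=h^2+t^2\pm2ht\xi$. Thus

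$$8\pi\Omega=-\sum_\pm\left[(\nu+\lambda_\pm)_+^2+(\nu-\lambda_\pm)_+^2\right].$$

Differentiating, and using that $\lambda_+^2+\lambda_-^2$ is constant, gives

$$\frac{\partial\Omega}{\partial\xi}=\frac{ht}{4\pi}\,\mathrm{sgn}\,\nu\left[\Big(1-\frac{|\nu|}{\lambda_+}\Big)_+-\Big(1-\frac{|\nu|}{\lambda_-}\Big)_+\right].\tag{22}$$

The parallel arrangement, $\xi=1$, is the best uniform one for $\nu\le0$. It is unstable to canting for $0<\nu<h+t$.

In the parallel state, $p=p_c$ corresponds to $\nu=\min(0,h-t)$. For $t\le h$ the interlayer coupling therefore changes sign exactly at $p_c$, independently of $t$.

At $\nu=0$ all angles are degenerate and the density is $(\lambda_++\lambda_-)/4\pi$. For $t\le h$ the best uniform state is accordingly canted, as in de Gennes' theory of double exchange [13], until it becomes antiparallel at $p=p_c\sqrt{1+t^2/h^2}$.

The remaining densities require a modulation in the plane. Take a single sheet with $H_z=0$ and $p>p_c$. Both spins are occupied, with Fermi radii $k_\uparrow=\sqrt\mu$ and $k_\downarrow=\sqrt{\mu-\Delta}$. Choose

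$$n_x+in_y=2\epsilon\,e^{iq_xx}\cos q_yy,\qquad n_z>0,\tag{23}$$

where

$$0<q_y<k_\downarrow,\qquad k_\uparrow+\sqrt{k_\downarrow^2-q_y^2}<q_x<k_\downarrow+\sqrt{k_\uparrow^2-q_y^2}.\tag{24}$$

The interval is not empty, because $k-\sqrt{k^2-q_y^2}$ decreases with $k$. The transverse pattern in Eq. (23) is that of Ref. [8], here used at small amplitude. We show that for almost all wave vectors satisfying Eq. (24),

$$\Omega-\Omega_F=-\frac{\Delta^3}{64\,q_xq_y}\,\epsilon^4+O(\epsilon^6).\tag{25}$$

The perturbation is

$$V=\frac\Delta2\begin{pmatrix}1-n_z&-(n_x-in_y)\\-(n_x+in_y)&n_z-1\end{pmatrix},\qquad1-n_z=\epsilon^2(1+\cos2q_yy)+O(\epsilon^4).$$

It couples plane waves in chains. The even sites $j$ of a chain have spin up and momentum $\mathbf k+(0,jq_y)$. The odd sites have spin down and momentum $\mathbf k+(q_x,jq_y)$. Each site is occupied inside a Fermi disk in the $\mathbf k$ plane.

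Since the Fermi circles cross, we must first justify an expansion in $\epsilon$. We require that no two circles touch externally and that no three pass through one point. Tangency of equal-spin circles excludes countably many $q_y$. Three equal-spin circles never meet, their centers being collinear. For fixed $q_y$, the other coincidences exclude finitely many $q_x$.

Near any $\mathbf k$, at most two levels are then close to $\mu$. Their velocities have positive components along a common axis $k_1$. By analytic perturbation theory [14], they are the eigenvalues of an analytic Hermitian matrix $A(\mathbf k,\epsilon)$ of size at most two, with $\partial A/\partial k_1>0$. Each eigenvalue crosses $\mu$ once as $k_1$ increases.

For one level, the crossing point is analytic in $(k_2,\mu,\epsilon)$. For two, the Weierstrass preparation theorem applied to $\det(A-\mu)$ gives crossing points $\bar k\pm\sqrt d$, with $\bar k$ and $d\ge0$ analytic. The number of occupied levels, integrated over $k_1$ against a smooth cutoff, is then a smooth even function of $\sqrt d$. By Whitney's theorem [15], such a function is smooth in $d$.

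A partition of unity now shows that the density is smooth in $(\mu,\epsilon)$ near the chosen $\mu$ and $\epsilon=0$. The same is true of $\Omega$, which differs from the trace of a smooth function of $H$ by a weighted integral of the density over this neighborhood. We may therefore compute its Taylor coefficients after smearing in $\mu$, that is, as distributions. Odd orders vanish, since $\epsilon\to-\epsilon$ is a spin rotation.

For a smooth function $F$, the term of order $\ell$ in the Dyson expansion of $\mathrm{Tr}\,F(H)$ is

$$\frac1\ell\sum V_{12}V_{23}\cdots V_{\ell1}\int d\tau\;F^{(\ell)}\Big(\sum_i\tau_i\varepsilon_i\Big).$$

Here $\varepsilon_i$ are unperturbed energies, and $d\tau=d\tau_1\cdots d\tau_{\ell-1}$ on the simplex $\tau_i\ge0$, $\sum\tau_i=1$. Take $F(\varepsilon)=-(\mu-\varepsilon)_+$ and integrate over $\mathbf k$. Each closed path then has the weight

$$I_\ell=\frac{(-1)^{\ell-1}}{4\pi}\int d\tau\,\frac{d^{\ell-1}W_+}{dW^{\ell-1}},\tag{26}$$

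$$W(\tau)=\max_{\mathbf k}\sum_i\tau_i(\mu-\varepsilon_i)=\Big|\sum_i\tau_i\mathbf c_i\Big|^2+\sum_i\tau_i\left(R_i^2-|\mathbf c_i|^2\right),\tag{27}$$

where $\mathbf c_i$ and $R_i$ are the centers and radii of the disks visited. These weights are static fermion loops, which were evaluated for a spin-degenerate gas in Ref. [16].

By the minimax theorem, $\min_\tau W=\max_{\mathbf k}\min_i(\mu-\varepsilon_i)$. Two cases occur.

1. The disks have a common interior point. Then $W>0$ on the whole simplex, so $I_2=-1/4\pi$ and $I_\ell=0$ for $\ell\ge3$.

2. Three disks overlap in pairs but have no common point. On the triangle of their centers, of area $\mathcal A$, $W$ has the form $|\mathbf c-\mathbf c_0|^2-R^2$ in the variable $\mathbf c=\sum\tau_i\mathbf c_i$. It is positive on the edges and negative somewhere inside, so the whole circle $W=0$ lies inside. Since $d\tau=d^2c/2\mathcal A$, we get $I_3=1/8\mathcal A$. Repeating one of the three disks gives $I_4=-\partial I_3/\partial R_i^2=0$.

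Through order $\epsilon^4$, a closed path visits at most three consecutive sites of the chain. By symmetry and convexity, their disks share a point exactly when they share one on their mirror axis. The upper bound on $q_x$ in Eq. (24) then places the triple $\uparrow\downarrow\uparrow$ in case 1. Together with $q_y<k_\downarrow$, it also makes all the relevant pairs overlap. The lower bound places the triple $\downarrow\uparrow\downarrow$ in case 2, with $\mathcal A=q_xq_y$.

With a bar denoting the spatial average, the term $\ell=1$ equals $\Delta^2\,\overline{(1-n_z)}/8\pi$. To this order the term $\ell=2$ equals $-\overline{\mathrm{tr}V^2}/8\pi$. They cancel, because $\mathrm{tr}V^2=\Delta^2(1-n_z)$.

The terms with $\ell=4$ vanish. For $\ell=3$ only the six orderings of the triple $\downarrow\uparrow\downarrow$ survive. They give

$$\frac63\left(\frac{\Delta\epsilon}2\right)^2\left(-\frac{\Delta\epsilon^2}4\right)\frac1{8q_xq_y},$$

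which is Eq. (25).

Return to the bilayer, and give both layers the texture (23). The bonding and antibonding subbands then behave as independent sheets. Two ranges above $p_c$ were not covered by Eq. (22).

- If $t>h$ and $h-t<\nu\le0$, the antibonding subband stays empty. Equation (25) applies to the bonding one.
- If $\nu>h+t$, choose the wave vector from Eq. (24) for the antibonding subband, avoiding the exceptional values of both subbands. The bonding disks are larger, so all the overlaps persist. Their fourth-order contribution is either zero or a second copy of Eq. (25).

This covers every $p>p_c$ except $\nu=h+t$.

In each case an arbitrarily small perturbation lowers $\Omega$ throughout a fixed neighborhood of $\mu$. The Fermi level moves by at most the operator norm of the perturbation. By Eq. (3), the energy at fixed density is lowered too, which proves (C).

## V. Discussion and final remarks

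The order reported in Ref. [2], ferromagnetic inside each layer and parallel between layers, is the exact and unique ground state under condition (11) or (20). Domains, spirals, skyrmion crystals and irregular canted textures are all excluded, and Eq. (15) bounds their energy cost.

For two equal thin layers this order holds up to $p_c/2$ and fails immediately above $p_c$, whatever the tunneling. The constant in (A) therefore cannot be improved by more than a factor of two. For one sheet, Eq. (25) proves the conclusion of Ref. [8] at every partial polarization, and shows that the instability is already present infinitesimally close to the ferromagnet.

For $x=0.05$ and $|N_0\beta|=1.2$ eV, one has $\Delta=0.15$ eV and $p_c\simeq3\times10^{13}\,(m_t^*/m_0)$ cm⁻². The samples tabulated in Ref. [2] hold between $2\times10^{13}$ and $8\times10^{13}$ cm⁻² in several subbands. They lie above the range where we prove parallel order. The thin-layer result (C) does not apply to them literally, but it shows that this order cannot be presumed at such densities.

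Some questions remain open. For $p_c/2<p\le p_c$ we have proved that the parallel bilayer is optimal only among uniformly magnetized layers. Equation (25) assumes a Hartree potential that depends on $z$ alone, as in Ref. [2], and a lateral Coulomb energy could compete with it at the same order. This does not affect (A), (B) or the canting instability.

We have not included random Mn positions, spin-orbit coupling or hole correlations beyond the Hartree term. Nor do we obtain a Curie temperature, which in two dimensions requires broken spin-rotation symmetry [17].
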